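\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{$\Box$\par\vspace{6pt}}

\begin{document}

\title{Classification of the large time behavior of nonnegative\\
solutions of a nonlinear fractional diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of every nonnegative solution of
$$
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=u^p\quad\mbox{in}\quad\R^N\times(0,\infty),
\qquad u(\cdot,0)\in L^1(\R^N)\cap L^\infty(\R^N),
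$$
where $N\ge1$, $0<\theta<2$, and $p$ lies strictly between the Fujita and the Sobolev exponents.
The equation has exactly one positive self-similar solution $U$ with fast spatial decay.
On each ray of initial functions there is exactly one threshold. The solution behaves like the
fundamental solution below the threshold, behaves like $U$ at the threshold, and blows up in finite
time above it. Under a moment condition we also obtain the optimal rate of convergence to $U$ and the
second term of the asymptotic expansion. The main tool is a substitute for Sturm's theorem on sign
changes, which is false for the fractional Laplacian.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We study nonnegative solutions of the nonlinear fractional diffusion equation
\begin{equation}
\label{eq:1.1}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=u^p,\qquad x\in\R^N,
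\end{equation}
where $N\ge1$, $0<\theta<2$ and $p>1$. Let $G=G(x,t)$ be the fundamental solution of
$\partial_t+(-\Delta)^{\theta/2}$ and set $S(t)\varphi:=G(\cdot,t)*\varphi$.
By a solution of \eqref{eq:1.1} in an open interval $I$ we mean a nonnegative continuous function $u$
in $\R^N\times I$ which is bounded in $\R^N\times I'$ for every compact $I'\subset I$ and satisfies
\begin{equation}
\label{eq:1.2}
u(t)=S(t-\tau)u(\tau)+\int_\tau^tS(t-s)u(s)^p\,ds
\end{equation}
for all $\tau<t$ in $I$. A solution in $(0,\infty)$ is called global. A solution in $(0,T)$ has the
initial function $\varphi\in L^\infty(\R^N)$ if it is bounded near $t=0$ and \eqref{eq:1.2} also holds
with $\tau=0$ and $u(0)=\varphi$. For $\theta=1$, equation \eqref{eq:1.1} is the Laplace equation in a
half space with a nonlinear dynamical boundary condition (see \cite{AF} and \cite{FIK}).

By a theorem of Sugitani~\cite{S}, positive global solutions can exist only if $p>1+\theta/N$.
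In that case small integrable initial functions give global solutions such that
\begin{equation}
\label{eq:1.3}
\sup_{t>0}\,(1+t)^{\frac N\theta}\|u(t)\|_{L^\infty}<\infty,\qquad
\lim_{t\to\infty}t^{\frac N\theta(1-\frac1q)}\|u(t)-m_uG(t)\|_{L^q}=0
\end{equation}
for $1\le q\le\infty$, where $m_u:=\lim_{t\to\infty}\int u(x,t)\,dx$ (see \cite{IKK}).
Ishige, Kawakami and Michihisa~\cite{IKM} obtained higher order asymptotic expansions of solutions,
taking the first estimate in \eqref{eq:1.3} as a hypothesis; see \cite{IK} for refinements.
These results describe solutions for which the nonlinear term is eventually a perturbation.
They leave open which global solutions satisfy \eqref{eq:1.3}, and what the other ones do.
\vspace{5pt}

For the heat equation $\partial_tv=\Delta v+v^p$ with $1+2/N<p<(N+2)/(N-2)_+$ the answer is classical.
Haraux and Weissler~\cite{HW} found a positive self-similar solution with fast spatial decay, and
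Yanagida~\cite{Y} and Dohmen and Hirose~\cite{DH} proved its uniqueness. After the work of
Kavian~\cite{Kav}, Kawanago~\cite{K} showed that a positive solution with a rapidly decaying initial
function either behaves like the Gauss kernel, or blows up, or lies on the threshold between these
two behaviors and is asymptotically self-similar. This theory rests on ODE methods for the profile and
on a Lyapunov functional with the weight $e^{|x|^2/4}$ in self-similar variables.

Neither tool is available if $0<\theta<2$. The equation for the profile is nonlocal, and the operator
$(-\Delta)^{\theta/2}-\theta^{-1}x\cdot\nabla$ is not made symmetric by a weight.
In particular, the oscillation theory of Frank, Lenzmann and Silvestre~\cite{FLS} for self-adjoint
fractional Schr\"odinger operators does not apply. Nor can one count intersections of solutions, because
$S(t)$ may increase the number of sign changes of a radial function: a double zero inside the region
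where the function is nonnegative is pulled below zero at once by a large negative part elsewhere.
To our knowledge, neither the uniqueness of the profile nor the convergence of threshold solutions was
known for any $\theta\in(0,2)$.
\vspace{5pt}

Throughout this paper we assume
\begin{equation}
\label{eq:1.4}
1+\frac\theta N<p<\frac{N+\theta}{(N-\theta)_+},
\end{equation}
where the upper bound is $\infty$ if $N\le\theta$. Our aims are
\begin{itemize}
\item[(i)] to prove the existence and uniqueness of the self-similar solution with fast decay
(Theorem~\ref{T1});
\item[(ii)] to classify the behavior of all solutions with bounded integrable initial functions,
without symmetry or smallness assumptions (Theorem~\ref{T2});
\item[(iii)] to obtain an asymptotic expansion of the global solutions which violate \eqref{eq:1.3}
(Theorem~\ref{T3}).
\end{itemize}

We fix the notation. Let $\|\cdot\|_q$ be the norm of $L^q:=L^q(\R^N)$, let
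$L_K:=L^1(\R^N,(1+|x|)^Kdx)$, and let $BUC$ be the space of bounded uniformly continuous functions.
We write $A:=(-\Delta)^{\theta/2}$ and $B_r:=\{|x|<r\}$, and $\chi_E$ is the characteristic function
of $E$. A function is called radially decreasing if it is radially symmetric and nonincreasing in
$r=|x|$. Set
$$
\beta:=\frac1{p-1},\qquad\gamma:=\frac N\theta-\beta,\qquad
\sigma:=2\beta+1-\frac N\theta,\qquad\mu:=\min\Big\{1,\frac1\theta\Big\}.
$$
Condition \eqref{eq:1.4} says that $\gamma>0$ and $\sigma>0$. Equation \eqref{eq:1.1} and the function
$t^\gamma G(x,t)$ are invariant under the scaling
\begin{equation}
\label{eq:1.5}
u_\lambda(x,t):=\lambda^\beta u(\lambda^{\frac1\theta}x,\lambda t),\qquad\lambda>0.
\end{equation}

Our first two theorems are the main results.
\begin{theorem}
\label{T1}
Let $N\ge1$ and $0<\theta<2$, and assume \eqref{eq:1.4}. Then \eqref{eq:1.1} has exactly one nonzero
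global solution of the form
\begin{equation}
\label{eq:1.6}
U(x,t)=t^{-\beta}f(t^{-\frac1\theta}x)\qquad\mbox{with}\qquad\lim_{|x|\to\infty}|x|^{\theta\beta}f(x)=0.
\end{equation}
It has the following properties:
\begin{itemize}
\item[{\rm (a)}] $f$ is smooth and radially decreasing, and
$C^{-1}\le(1+|x|)^{N+\theta}f(x)\le C$ for some $C>0$;
\item[{\rm (b)}] Every radially decreasing global solution $v$ satisfies
$\|v(t)\|_\infty\le f(0)t^{-\beta}$ for $t>0$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{T2}
Let $N\ge1$ and $0<\theta<2$, and assume \eqref{eq:1.4}. Let $\varphi\in L^1\cap L^\infty$ be
nonnegative and nonzero, and let $u^\kappa$ be the solution of \eqref{eq:1.1} with the initial function
$\kappa\varphi$. Then there exists $\kappa_*\in(0,\infty)$ with the following properties:
\begin{itemize}
\item[{\rm (a)}] If $0<\kappa<\kappa_*$, then $u=u^\kappa$ is global and satisfies \eqref{eq:1.3} with
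$0<m_u<\infty$;
\item[{\rm (b)}] If $\kappa=\kappa_*$, then $u^\kappa$ is global and
$$
\lim_{t\to\infty}t^{\beta-\frac N{\theta q}}\|u^\kappa(t)-U(t)\|_q=0\qquad\mbox{for all $1\le q\le\infty$};
$$
\item[{\rm (c)}] If $\kappa>\kappa_*$, then $u^\kappa$ blows up in finite time.
\end{itemize}
\end{theorem}

\begin{remark}
\label{R1}\rm
(i) Since $t^{\beta-N/(\theta q)}\|U(t)\|_q$ is constant, assertion (b) gives the leading term of
$u^{\kappa_*}$, and this term does not depend on $\varphi$. On each ray, $u^{\kappa_*}$ is the only
global solution which violates the decay hypothesis of \cite[Theorems~4.1 and 4.2]{IKM}.
\newline
(ii) The range \eqref{eq:1.4} is optimal. For the lower bound see \cite{S}. If $\sigma\le0$, there is no
self-similar solution $U$ with $0\ne f\in L^1\cap L^\infty$. Indeed, $M:=\|U\|_2^2$ and
$E:=\frac12\|A^{1/2}U\|_2^2-\frac1{p+1}\|U\|_{p+1}^{p+1}$ would be multiples of $t^b$ and $t^{b-1}$,
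where $b:=1-\sigma\ge1$. Since $E'=-\|\partial_tU\|_2^2$, $M'\ge-4E$ and
$(M')^2\le4M\|\partial_tU\|_2^2$, at $t=1$ we would get $b^2M\le-4(b-1)E\le(b-1)bM$.
\end{remark}

The next theorem shows that the second term of a threshold solution is a shift of time if $\theta<1$,
a translation if $\theta>1$, and a combination of both if $\theta=1$.
\begin{theorem}
\label{T3}
In Theorem~{\rm\ref{T2}} assume in addition that $\varphi\in L_K$ for some $K\ge0$ with
$\gamma+K/\theta>\mu$ $($for instance, $K=\min\{1,\theta\})$. Then there exist $x_0\in\R^N$,
$t_0\in\R$ and $\delta>0$, with $x_0=0$ if $\theta<1$ and $t_0=0$ if $\theta>1$, such that
$$
t^{\beta-\frac N{\theta q}}\|u^{\kappa_*}(t)-U(\cdot-x_0,t+t_0)\|_q=O(t^{-\mu-\delta})
\qquad\mbox{as $t\to\infty$}
$$
for all $1\le q\le\infty$. In particular, the convergence in Theorem~{\rm\ref{T2}~(b)} has the rate
$O(t^{-\mu})$.
\end{theorem}
The solutions $U(x-x_0,t+1)$ with $x_0\ne0$ show that this rate is optimal.

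All three theorems depend on a property of the linear equation. For a radial function $h$ let
$$
\overline h(r):=\frac1{|B_r|}\int_{B_r}h(x)\,dx\quad(r>0),\qquad\overline h(0):=h(0),
$$
and define
$$
\cC:=\big\{h\in BUC\,:\,\mbox{$h$ is radial and $h(r)\le\max\{\overline h(r),0\}$ for all $r>0$}\big\}.
$$
The set $\cC$ is a closed cone, but it is not convex. It takes the place of the set of functions which
change sign at most once, from positive to negative.
\begin{theorem}
\label{T4}
Let $N\ge1$ and $0<\theta<2$. Let $V\in C([0,T]:BUC)$ be radially decreasing for each $t$, and let
$h\in C([0,T]:BUC)$ be a mild solution of
\begin{equation}
\label{eq:1.7}
\partial_th+(-\Delta)^{\frac\theta2}h=Vh.
\end{equation}
If $h(\cdot,0)\in\cC$, then $h(\cdot,t)\in\cC$ for all $t\in[0,T]$.
\end{theorem}

\begin{remark}
\label{R2}\rm
(i) The proof of Theorem~\ref{T4} combines two known devices. The first is the shift of dimension from
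$N$ to $N+2$, a form of Bochner's relation (see \cite{DKK}). The second is the criterion for a Markov
jump process to preserve monotone functions (see \cite{KK}; Markov operators preserving radial
monotonicity are also used in \cite{XZZ} for the Choquard equation). For quotients of solutions the
criterion can fail. Our observation is that it always holds for quotients of ball averages, if the
denominator comes from a positive radially decreasing solution.
\newline
(ii) The idea that a solution with the most concentrated initial data is steeper than all the others goes
back to Kolmogorov, Petrovskii and Piskunov; see \cite{DGM} for its modern form for local equations.
\newline
(iii) We need a universal bound for global solutions (Proposition~\ref{P31}). For $\theta=2$ it is due to
Pol\'a\v cik, Quittner and Souplet~\cite{PQS} and Quittner~\cite{Q}. We derive it by the method which
Guo, Ouyang and Xie~\cite{GOX} introduced for $(\partial_t-\Delta)^su=u^p$, and we claim no novelty for
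that step.
\end{remark}

Section~2 contains the proof of Theorem~\ref{T4}. In Section~3 we estimate global solutions of
\eqref{eq:1.1} from above. Theorems~\ref{T1} and \ref{T2} are proved in Section~4. In Section~5 we
determine the leading spectrum of the linearization at $U$ and prove Theorem~\ref{T3}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T4}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The letters $C$ and $c$ stand for positive constants which may change at each occurrence.
We use the following facts (see \cite{BJ} and \cite[Section~2]{IKM}).
\begin{itemize}
\item[({\bf G})] $G(x,t)=t^{-N/\theta}G(t^{-1/\theta}x,1)$ is smooth, radial and strictly decreasing in
$|x|$, and $\int G\,dx=1$. We have $S(t)=\int_0^\infty e^{s\Delta}\,\eta_t(ds)$ with probability
measures $\eta_t$ which do not depend on $N$. Moreover,
\begin{gather}
\label{eq:2.1}
c\,t\,(t^{\frac1\theta}+|x|)^{-N-\theta}\le G(x,t)\le C\,t\,(t^{\frac1\theta}+|x|)^{-N-\theta},\\
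\label{eq:2.2}
t\,|\partial_tG|\le CG,\qquad(t^{\frac1\theta}+|x|)^j|\nabla^jG|\le C_jG\quad(j=1,2,\dots).
\end{gather}
\end{itemize}
In particular, $S(t)$ is an analytic semigroup on $BUC$ which preserves radially decreasing functions.
For each $t>0$ and each nonnegative $\psi\ne0$ there exists $c>0$ such that
\begin{equation}
\label{eq:2.3}
[S(t)\psi](x)\ge c\,(1+|x|)^{-N-\theta}.
\end{equation}

Next we record elementary properties of ball averages. We have $r\overline h\,'=N(h-\overline h)$.
Hence, if $h\in\cC$, then $\overline h$ is nonincreasing wherever it is positive, and there exists
$r_0=r_0(h)\in[0,\infty]$ such that
\begin{equation}
\label{eq:2.4}
\mbox{$\overline h$ is positive and nonincreasing in $[0,r_0)$},\qquad
\mbox{$\overline h\le0$ and $h\le0$ in $[r_0,\infty)$}.
\end{equation}
In particular,
\begin{equation}
\label{eq:2.5}
h\in\cC\ \mbox{ and }\ h(0)\le0\qquad\mbox{imply}\qquad h\le0\ \mbox{ in }\ \R^N.
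\end{equation}
If $W$ is radially decreasing, then $(W-W(r))\chi_{B_r}$ is a superposition of the functions
$\chi_{B_\rho}$ with $\rho\le r$. Therefore
\begin{equation}
\label{eq:2.6}
\overline{Wh}(r)\ge W(r)\overline h(r)\qquad\mbox{if $\overline h\ge0$ in $[0,r]$}.
\end{equation}

In this section $n:=N+2$. We regard $\overline h$ as a radial function in $\R^n$, and we write $\tilde A$
and $\tilde S(t)$ for the operators $A$ and $S(t)$ in $\R^n$. For $d\ge1$ and $r\ne\rho$ set
$$
J_d(r,\rho):=\int_{{\bf S}^{d-1}}|re_1-\rho\,\omega|^{-d-\theta}\,d\omega.
$$
\begin{lemma}
\label{L21}
{\rm (a)} $\overline{S(t)h}=\tilde S(t)\overline h$ for every bounded radial function $h$.
\newline
{\rm (b)} $\partial_rJ_d(r,\rho)>0$ for $0<r<\rho$, and
$\partial_r\big[r^{d+\theta}J_d(r,\rho)\big]<0$ for $0<\rho<r$.
\end{lemma}
\begin{pf}
For smooth radial $h$, the divergence theorem and $h=\overline h+r\overline h\,'/N$ give
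$$
\overline{\Delta h}=\frac Nrh'=\overline h\,''+\frac{N+1}r\,\overline h\,'.
$$
By the uniqueness of bounded solutions of the heat equation, ball averaging intertwines the heat
semigroups in $\R^N$ and $\R^n$. Integration against $\eta_t$ gives (a) for smooth $h$ with compact
support, and the general case follows by dominated convergence.

The function $J_d$ is symmetric. Up to a constant it is the mean over $\{|x|=r\}$ of
$|x-\rho e_1|^{-d-\theta}$, whose Laplacian is positive in $\{|x|<\rho\}$. This gives the first inequality
in (b). The second follows from the first, since $r^{d+\theta}J_d(r,\rho)=J_d(\rho/r,1)$.
\end{pf}

The following lemma is the key step.
\begin{lemma}
\label{L22}
Let $h$, $\phi\in L^1\cap L^\infty$ be radial and continuous at the origin. Let $\phi$ be nonnegative,
nonzero and radially decreasing. If $\overline h/\overline\phi$ is nonincreasing, then so is
$\overline{S(t)h}\big/\overline{S(t)\phi}$ for every $t>0$.
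\end{lemma}
\begin{pf}
Subtracting a multiple of $\phi$ from $h$, we may assume $\int h\,dx=0$. Then
$\overline h/\overline\phi$ decreases to $0$, so that $\overline h\ge0$. Set
$$
\psi(r,t):=\overline{S(t)\phi}(r)>0,\qquad w(r,t):=\overline{S(t)h}(r)/\psi(r,t),\qquad w(\infty,t):=0.
$$
By Lemma~\ref{L21}~(a), $w$ is nonnegative, continuous in $[0,\infty)\times[0,\infty)$ and smooth in
$\R^n\times(0,\infty)$. It is also continuous at $r=\infty$, since $S(t)$ is strongly continuous in $L^1$
and preserves integrals. For $x\in\R^n$ and $t>0$ we have
\begin{equation}
\label{eq:2.7}
\psi\,\partial_tw=-\tilde A(w\psi)+w\tilde A\psi
=c_{n,\theta}\,\mbox{p.v.}\!\int_{\R^n}\frac{(w(y,t)-w(x,t))\psi(y,t)}{|x-y|^{n+\theta}}\,dy.
\end{equation}

Suppose that the assertion fails. Then, for some $T>0$ and $\epsilon>0$, the function
$w(r',t)-w(r,t)-\epsilon t$ has a positive maximum on the compact set
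$\{0\le r\le r'\le\infty,\ 0\le t\le T\}$. Fix a maximum point $(r,r',t)$. Then $t>0$ and $r<r'$, and
$r'<\infty$ because $w\ge0$. Omitting $t$, we have
\begin{equation}
\label{eq:2.8}
w(r)<w(r'),\qquad w(\rho)\ge w(r)\ \mbox{ for }\rho\le r',\qquad w(\rho)\le w(r')\ \mbox{ for }\rho\ge r,
\end{equation}
and $\partial_tw(r')-\partial_tw(r)\ge\epsilon$. Since $w$ has local extrema at $r$ and $r'$, the integral
in \eqref{eq:2.7} converges absolutely there. Thus, for $s\in\{r,r'\}$,
$$
\partial_tw(s)=\int_0^\infty(w(\rho)-w(s))\,a(s,\rho)\,d\rho,\qquad
a(s,\rho):=c_{n,\theta}\,\rho^{n-1}\psi(\rho)\,\frac{J_n(s,\rho)}{\psi(s)}.
$$
The function $S(t)\phi$ is positive and radially decreasing. Hence $\psi(s)$ is nonincreasing and
$s^N\psi(s)$ is increasing, and therefore $s^{n+\theta}\psi(s)$ is increasing. By Lemma~\ref{L21}~(b),
\begin{equation}
\label{eq:2.9}
a(r',\rho)\ge a(r,\rho)\ \mbox{ for }\rho>r',\qquad a(r',\rho)\le a(r,\rho)\ \mbox{ for }\rho<r.
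\end{equation}
It follows from \eqref{eq:2.8} and \eqref{eq:2.9} that
$$
(w(\rho)-w(r'))a(r',\rho)\le
\left\{
\begin{array}{ll}
(w(\rho)-w(r))a(r',\rho) & \mbox{if $\rho<r$}\\
0 & \mbox{if $r<\rho<r'$}\\
(w(\rho)-w(r'))a(r,\rho) & \mbox{if $\rho>r'$}
\end{array}
\right\}
\le(w(\rho)-w(r))a(r,\rho).
$$
Integration in $\rho$ gives $\partial_tw(r')\le\partial_tw(r)$, which is a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T4}]
We first show that $S(t)\cC\subset\cC$. Let $h\in\cC$ and $r_0=r_0(h)$. If $r_0=0$, then $S(t)h\le0$ and
there is nothing to prove. Otherwise, for $R>0$, set $h_R:=h\chi_{B_R}$, $R':=\min\{R,r_0\}$ and
$\phi:=\chi_{B_{R'}}$. The quotient $\overline{h_R}/\overline\phi$ equals $\overline h$ for $r\le R'$ and
$|B_{R'}|^{-1}\int_{B_r}h_R\,dx$ for $r\ge R'$. By \eqref{eq:2.4} it is nonincreasing.
Lemma~\ref{L22} shows that
$$
w(r)=\int_{B_r}S(t)h_R\,dx\Big/\int_{B_r}S(t)\phi\,dx
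$$
is nonincreasing, that is, $S(t)h_R\le wS(t)\phi$. Since $0\le S(t)\phi\le\overline{S(t)\phi}$, we obtain
$$
S(t)h_R\le\max\{w,0\}\,\overline{S(t)\phi}=\max\big\{\overline{S(t)h_R},0\big\}.
$$
Letting $R\to\infty$, we get $S(t)h\in\cC$.

Next, $W\cC\subset\cC$ for every positive radially decreasing $W\in BUC$. Indeed, only points with $h(r)>0$
need to be checked. At such a point $r<r_0$, and \eqref{eq:2.6} gives
$\overline{Wh}(r)\ge W(r)\overline h(r)\ge W(r)h(r)$.

Finally, let $h$ solve \eqref{eq:1.7}. Duhamel's formula gives
$h(t+\tau)=S(\tau)[e^{\tau V(t)}h(t)]+o(\tau)$ in $BUC$ as $\tau\to+0$, uniformly in $t$.
Hence $h(t)$ is the uniform limit, as $m\to\infty$, of the functions obtained from $h(\cdot,0)$ by applying
the operators $S(t/m)e^{(t/m)V(jt/m)}$, $j=0,\dots,m-1$, in succession. These operators preserve the
closed set $\cC$, and the theorem follows.
\end{pf}

\begin{remark}
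\label{R21}\rm
By Lemma~\ref{L21}~(a), \eqref{eq:2.6} and the same product formula, equation \eqref{eq:1.7} also preserves
the set of radial functions with $\overline h\ge0$.
\end{remark}

The following strict form of Theorem~\ref{T4} is needed only in Section~5.
\begin{lemma}
\label{L23}
In Theorem~{\rm\ref{T4}} let $h(\cdot,0)\in\cC$ and $h\in C^1((0,T]:BUC)$. Assume that $h(\cdot,T)$ is
smooth and changes sign. Then $h(r,T)<\max\{\overline h(r,T),0\}$ for all $r>0$.
\end{lemma}
\begin{pf}
We know that $\min\{h,h-\overline h\}\le0$ for $t\le T$. Suppose that equality holds at $(r_1,T)$ with
$r_1>0$. We show that each of the functions $h$ and $h-\overline h$ which vanishes at this point has a
negative time derivative there. Then both are positive at $(r_1,t)$ for $t$ slightly less than $T$, which
is a contradiction. Below $t=T$. Note that $r_0>0$, since $h$ changes sign.

Let $h(r_1)=0$. Then $\overline h(r_1)\le0$, so that $r_0\le r_1$ and $\overline h(r_0)=0$. Either
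$\overline h(r_1)<0$ or $\overline h(r_1)=\overline h\,'(r_1)=0$. In both cases
$h(r)\le C(r-r_1)^2$ near $r_1$, and thus $h'(r_1)=0$. Therefore
$$
\partial_th(r_1)=c_{N,\theta}\int_0^\infty h(\rho)J_N(r_1,\rho)\rho^{N-1}\,d\rho
$$
with an absolutely convergent integral. The part over $(r_0,\infty)$ is nonpositive. By Fubini's theorem
and $\overline h(r_0)=0$, the integral over $(0,r_0)$ equals
$-N^{-1}\int_0^{r_0}\rho^N\overline h(\rho)\,\partial_\rho J_N(r_1,\rho)\,d\rho$, which is negative by
Lemma~\ref{L21}~(b).

Let $h(r_1)=\overline h(r_1)$. This value is nonnegative, and $\overline h\,'(r_1)=0$. By \eqref{eq:2.4},
the function $\xi:=\overline h-\overline h(r_1)$ is nonnegative in $[0,r_1]$ and nonpositive in
$[r_1,\infty)$. Hence $\xi(r)=O(|r-r_1|^3)$. Moreover $\xi\not\equiv0$. The vanishing of third order allows
us to put a derivative on the kernel of $\tilde A$, and Lemma~\ref{L21}~(b) gives
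$$
-\partial_r\tilde A\overline h(r_1)=c_{n,\theta}\int_0^\infty\xi(\rho)\,\partial_rJ_n(r_1,\rho)\rho^{n-1}\,d\rho<0.
$$
By Lemma~\ref{L21}~(a) we have $\partial_t\overline h=-\tilde A\overline h+\overline{Vh}$. Using
\eqref{eq:2.6}, we find at $r_1$ that
$$
\partial_t(h-\overline h)=\frac{r_1}N\,\partial_r\partial_t\overline h
=-\frac{r_1}N\,\partial_r\tilde A\overline h+V\overline h-\overline{Vh}<0.
$$
This proves the lemma.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonlinear fractional diffusion equation: upper estimates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use the following standard consequences of \eqref{eq:1.2} and ({\bf G}); see \cite[Chapter~3]{H} for
the semigroup theory.
\begin{itemize}
\item[({\bf P})]
\begin{itemize}
\item[(i)] Every nonnegative $\varphi\in L^\infty$ gives a unique solution, which exists as long as it
stays bounded. It depends continuously on $\varphi$ in $L^\infty$ and in $L^1\cap L^\infty$, and it is
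radially decreasing if $\varphi$ is. The comparison principle holds. In particular,
\begin{equation}
\label{eq:3.1}
S(t-\tau)u(\tau)\le u(t)\le\exp\Big(\int_\tau^t\|u(s)\|_\infty^{p-1}ds\Big)S(t-\tau)u(\tau).
\end{equation}
\item[(ii)] If $u(\tau)$ and $u^p$ on the right-hand side of \eqref{eq:1.2} are replaced by uniformly
bounded functions, the resulting family is locally equicontinuous for $t>\tau$. Hence a sequence of
solutions which is uniformly bounded on compact time intervals has a subsequence converging locally
uniformly to a solution.
\item[(iii)] A solution in $I$ belongs to $C^1(I:BUC)$, and $\partial_tu$ solves the linearized equation.
Consequently $u\in C^1(I:C^\nu_b(\R^N))$ for all $\nu<\min\{1,\theta\}$, hence for some $\nu>\theta/2$.
If $I=\R$ and $u$ is bounded, then so is $\partial_tu$. Positive solutions are smooth in $x$, and so are
bounded solutions of \eqref{eq:1.7} with smooth $V$; this is seen by cutting off the source in Duhamel's
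formula and bootstrapping with \eqref{eq:2.2}.
\end{itemize}
\end{itemize}
The goal of this section is the following two estimates.
\begin{proposition}
\label{P31}
There exists $C_0=C_0(N,\theta,p)$ such that $\|u(t)\|_\infty\le C_0t^{-\beta}$ for all $t>0$ and all global
solutions $u$.
\end{proposition}
\begin{proposition}
\label{P32}
Let $u$ be a global solution with the initial function $\varphi\in L^1\cap L^\infty$. Then there exists
$C>0$ such that
$$
u(x,t)\le Ct^{\frac\gamma2}[S(t)\varphi](x)+Ct^\gamma G(x,t),\qquad x\in\R^N,\ t\ge1.
$$
\end{proposition}

We begin with a well-known bound (see \cite{S} and \cite{W}). Let $u$ be a solution which exists for all
times from $t$ on, and let $s>0$. By Jensen's inequality, $\Phi(\tau):=[S(s-\tau)u(t+\tau)](x)$ satisfies
$\Phi'\ge\Phi^p$ in $(0,s)$. Hence
\begin{equation}
\label{eq:3.2}
S(s)u(t)\le(\beta/s)^\beta,\qquad s>0.
\end{equation}
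We apply this with $s=R^\theta$ at the times $t$ and $t+R^\theta$. By \eqref{eq:1.2} and \eqref{eq:2.1} we
obtain
\begin{equation}
\label{eq:3.3}
\int_{\R^N}\frac{u(y,t)\,dy}{(R+|y|)^{N+\theta}}
+\int_t^{t+R^\theta}\!\!\int_{\R^N}\frac{u(y,s)^p\,dy\,ds}{(R+|y|)^{N+\theta}}\le CR^{-\theta-\theta\beta},
\qquad R>0,
\end{equation}
with $C$ independent of $u$. For $z=(x,t)$ and $\lambda>0$ set
$$
Q_\lambda(z):=\{(y,s):|y-x|^\theta<\lambda,\ |s-t|<\lambda\},\qquad Q_\lambda:=Q_\lambda(0,0).
$$
The next two lemmas follow the scheme of \cite{GOX}.
\begin{lemma}
\label{L31}
There exists $k=k(N,\theta,p)\ge1$ such that every solution $u$ in $\R$ with $u(0,0)=1$ and $u\le2$ in
$Q_k$ satisfies $\iint_{Q_k}|\partial_tu|^2\ge1/k$. Furthermore, the only stationary solution is $0$.
\end{lemma}
\begin{pf}
Let $v$ be a stationary solution. By \eqref{eq:1.2} and \eqref{eq:3.2} we have
$v=\int_0^\infty S(s)v^p\,ds$. If $N\le\theta$, this integral diverges unless $v=0$. If $N>\theta$, then
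$v=c|x|^{\theta-N}*v^p$. For $1<p<(N+\theta)/(N-\theta)$ this integral equation has no positive locally
bounded solution (see \cite{CLO} and \cite{Li}), so that $v=0$ again.

Suppose that for each integer $k$ there is a solution $u_k$ which violates the first assertion.
Fix $L>0$ and $\tau<-L$. We represent $u_k$ in $Q_L$ by \eqref{eq:1.2} and split the space integrals at
$|y|=R$. By \eqref{eq:2.1} and \eqref{eq:3.3}, for large $R$ the region $|y|>R$ contributes at most
$C_{L,\tau}R^{-\theta-\theta\beta}$, uniformly in $k$. In the region $|y|<R$ we have $u_k\le2$ for large $k$,
so that its contribution is equicontinuous. Hence a subsequence of $\{u_k\}$ converges locally uniformly to
a function $v\le2$, and the same splitting shows that $v$ satisfies \eqref{eq:1.2}. Since $\partial_tv=0$
and $v(0,0)=1$, this is a contradiction.
\end{pf}

\begin{lemma}
\label{L32}
The only bounded solution in $\R$ is $0$.
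\end{lemma}
\begin{pf}
Let $u$ be a bounded solution in $\R$. The quantities
$$
P:=\sup_z\iint_{Q_1(z)}u^{p+1},\qquad D:=\sup_z\iint_{Q_1(z)}|\partial_tu|^2
$$
are finite. The constants in this proof do not depend on $u$. We first show that
\begin{equation}
\label{eq:3.4}
D\le C(1+P).
\end{equation}
Let $\zeta(x):=(1+|x|^2)^{-(N+\theta)/2}$. Write $[v]:=v(x)-v(y)$, $\hat v:=(v(x)+v(y))/2$ and
$d\pi:=\frac12c_{N,\theta}|x-y|^{-N-\theta}dx\,dy$, and set
${\mathcal E}(t):=\iint\hat\zeta\,[u(t)]^2\,d\pi$. Using $|\nabla\zeta|\le C\zeta$ for $|x-y|<1$ and
$\zeta*\zeta\le C\zeta$ for $|x-y|>1$, we get
$$
\int_{\R^N}\frac{[\zeta]^2}{\hat\zeta}\,\frac{dy}{|x-y|^{N+\theta}}\le C\zeta(x).
$$
Since $[\zeta v]=\hat\zeta[v]+\hat v[\zeta]$, the Cauchy--Schwarz inequality gives
$$
\Big|\int\zeta v\,Au\,dx-\iint\hat\zeta\,[u][v]\,d\pi\Big|\le C{\mathcal E}^{\frac12}\Big(\int\zeta v^2dx\Big)^{\frac12}
$$
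for $v=u$ and $v=\partial_tu$. All integrals converge by ({\bf P})-(iii). Multiplying \eqref{eq:1.1} by
$\zeta u$ and by $\zeta\partial_tu$, we obtain
\begin{gather*}
\frac d{dt}\int\zeta u^2dx+{\mathcal E}\le C\int\zeta(u^2+u^{p+1})\,dx,\\
\int\zeta|\partial_tu|^2dx+\frac d{dt}\Big({\mathcal E}-\frac2{p+1}\int\zeta u^{p+1}dx\Big)\le C{\mathcal E}.
\end{gather*}
We integrate these inequalities against cut-off functions in $t$. The first one gives
$\int_{-2}^2{\mathcal E}\,dt\le C(1+P)$, and then the second one gives
$\iint_{Q_1}|\partial_tu|^2\le C(1+P)$. By translation we get \eqref{eq:3.4}.

Now let $m\ge1$, $\lambda:=m^{-1/\beta}$ and $u(z)\ge m$. Put $z_0:=z$ and
$\lambda_j:=u(z_j)^{-1/\beta}$. As long as possible, choose $z_{j+1}\in Q_{k\lambda_j}(z_j)$ with
$u(z_{j+1})>2u(z_j)$. Since $u$ is bounded, the process stops at some $j$. As
$\lambda_i\le2^{-i/\beta}\lambda$, we have $Q_{k\lambda_j}(z_j)\subset Q_{C\lambda}(z)$.
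Lemma~\ref{L31}, the scaling \eqref{eq:1.5} and $\sigma>0$ give
$$
\iint_{Q_{C\lambda}(z)}|\partial_tu|^2\ge k^{-1}\lambda_j^{-\sigma}\ge k^{-1}\lambda^{-\sigma}.
$$
We integrate over $z\in\{u\ge m\}\cap Q_1(z')$. Fubini's theorem yields
$$
|\{u\ge m\}\cap Q_1(z')|\le C\lambda^{\sigma+1+\frac N\theta}D=Cm^{-2p}D
$$
for all $z'$ and $m\ge1$. Hence $P\le Cm^{p+1}+Cm^{1-p}D$ for all $m\ge1$. Taking $m$ large, we deduce from
\eqref{eq:3.4} that $D\le C$. This bound also applies to $u_\lambda$ for every $\lambda>0$, which means that
$\iint_{Q_\lambda}|\partial_tu|^2\le C\lambda^{-\sigma}$. Letting $\lambda\to\infty$, we see that $u$ is
stationary, and $u=0$ by Lemma~\ref{L31}.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{P31}]
We use the doubling argument of \cite{PQS}. If the assertion fails, there are global solutions $u_j$ and
times $t_j$ with $t_jM_j(t_j)\ge4j$, where $M_j(t):=\|u_j(t)\|_\infty^{p-1}$. Doubling the value of $M_j$ as
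long as possible, we find $s_j\in[t_j/2,3t_j/2]$ such that the interval $|t-s_j|\le j/M_j(s_j)$ lies in
$(0,\infty)$ and $M_j\le2M_j(s_j)$ in it. Choose $x_j$ with $u_j(x_j,s_j)\ge\|u_j(s_j)\|_\infty/2$, move
$(x_j,s_j)$ to the origin, and rescale with $\lambda=1/M_j(s_j)$. By ({\bf P})-(ii) a subsequence converges
to a nonzero bounded solution in $\R$. This contradicts Lemma~\ref{L32}.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{P32}]
Set $b:=2^\theta$. By \eqref{eq:3.1} and Proposition~\ref{P31},
\begin{equation}
\label{eq:3.5}
u(t)\le CS(t)\varphi\quad(0<t\le b),\qquad u(t)\le CS(t-t/b)u(t/b)\quad(t>0).
\end{equation}
Let $R\ge1$. For $t\ge1$ and $|x|\ge Rt^{1/\theta}$, it follows from \eqref{eq:2.1} that
\begin{equation}
\label{eq:3.6}
t^{\beta+\frac\gamma2}[S(t)\varphi](x)\le t^{\frac N\theta}[S(t)\varphi](x)
\le CR^{-N-\theta}\|\varphi\|_1+C\int_{\{|y|>R/2\}}\varphi\,dy=:\epsilon_R,
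\end{equation}
and $\epsilon_R\to0$ as $R\to\infty$. Consider the statement
\begin{equation}
\label{eq:3.7}
u(y,s)^{p-1}\le\frac\gamma{2s}\qquad\mbox{for $1\le s\le T$ and $|y|\ge Rs^{\frac1\theta}$}.
\end{equation}
By \eqref{eq:3.5} and \eqref{eq:3.6} it holds with $T=b$ if $R$ is large. Assume that it holds for some
$T\ge b$. Let $\chi_s$ be the characteristic function of $\{|y|<Rs^{1/\theta}\}$. Then
$u(s)^p\le\frac\gamma{2s}u(s)+C_0^ps^{-\beta-1}\chi_s$ for $1\le s\le T$. We compare $u$ with the solution of
the corresponding linear equation up to the time $t/b$ and then use \eqref{eq:3.5}. This gives
$$
u(t)\le Ct^{\frac\gamma2}S(t)\varphi+C\int_1^{t/b}\Big(\frac ts\Big)^{\frac\gamma2}s^{-\beta-1}S(t-s)\chi_s\,ds,
\qquad b\le t\le bT,
$$
with $C$ independent of $R$ and $T$. If $|x|\ge Rt^{1/\theta}$ and $s\le t/b$, then $|y|\le|x|/2$ on the
support of $\chi_s$, and so $[S(t-s)\chi_s](x)\le Ct|x|^{-N-\theta}R^Ns^{N/\theta}$. Therefore
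\begin{equation}
\label{eq:3.8}
u(x,t)\le Ct^{\frac\gamma2}[S(t)\varphi](x)+CR^Nt^{1+\gamma}|x|^{-N-\theta}\le C(\epsilon_R+R^{-\theta})t^{-\beta}
\end{equation}
for $b\le t\le bT$ and $|x|\ge Rt^{1/\theta}$. Thus, for a fixed large $R$, \eqref{eq:3.7} holds with $bT$
in place of $T$. By induction \eqref{eq:3.8} holds for all $t\ge b$. Its first inequality is the desired
estimate for $|x|\ge Rt^{1/\theta}$. For $|x|<Rt^{1/\theta}$ we use Proposition~\ref{P31} and
$t^\gamma G\ge ct^{-\beta}$, and for $1\le t\le b$ we use \eqref{eq:3.5}.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{T1} and \ref{T2}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We say that a global solution $w$ {\it issues from the origin} if
$$
\lim_{t\to+0}\ \sup_{|x|\ge\delta}w(x,t)=0\qquad\mbox{for every $\delta>0$}.
$$
Let $\cU$ be the set of global solutions $w$ such that, for some $C=C(w)>0$,
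\begin{equation}
\label{eq:4.1}
C^{-1}t^\gamma G(x,t)\le w(x,t)\le Ct^\gamma G(x,t),\qquad x\in\R^N,\ t>0.
\end{equation}
Every element of $\cU$ issues from the origin, and $\cU$ is invariant under \eqref{eq:1.5}. We prove that
$\cU$ has at most one element and that it contains all scaling limits of threshold solutions.
\begin{lemma}
\label{L41}
Let $w$ issue from the origin. Then $w$ is radially decreasing. Furthermore, $w(t)-v(t)\in\cC$ for all
$t>0$ and all radially decreasing global solutions $v$.
\end{lemma}
\begin{pf}
Let $H$ be an open half space whose closure does not contain the origin, and let $x^*$ be the reflection of
$x$ in $\partial H$. Set $z(x,t):=w(x,t)-w(x^*,t)$. On functions which are odd with respect to $\partial H$,
the operator $S(t)$ acts in $H$ by the kernel $G(x-y,t)-G(x-y^*,t)$. This kernel is positive in $H\times H$
and has integral at most $1$. For any $T>0$ the function $w$ is bounded in $H\times(0,T]$, so that
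$w(x,t)^p-w(x^*,t)^p\le Cz_+(x,t)$ there. Gronwall's inequality gives
$\sup_Hz_+(t)\le e^{CT}\sup_Hw(s)$ for $0<s<t\le T$. Letting $s\to0$, we get $z\le0$ in $H$. This means that
$w(x,t)\le w(x',t)$ whenever $|x|>|x'|$. By continuity $w$ is radially decreasing.

Fix $t$, $\tau>0$. For $\delta>0$ set
$$
\psi_\delta(x):=\min\{v(x,\tau),v(\delta e_1,\tau)\}+\delta.
$$
This function is radially decreasing, constant in $B_\delta$ and not less than $\delta$. As $\delta\to0$, it
tends to $v(\tau)$ uniformly. Hence, for small $\delta$, the solution $v^\delta$ with the initial function
$\psi_\delta$ exists on $[0,t]$, and $v^\delta(t)\to v(t+\tau)$ uniformly. For all small $s>0$ the function
$w(s)-\psi_\delta$ is radially decreasing in $B_\delta$ and negative outside $B_\delta$, so that it belongs to
$\cC$. The difference $w(\cdot+s)-v^\delta$ solves \eqref{eq:1.7} with the radially decreasing potential
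$$
V=p\int_0^1\big(\xi\,w(\cdot+s)+(1-\xi)v^\delta\big)^{p-1}\,d\xi.
$$
Theorem~\ref{T4} gives $w(t+s)-v^\delta(t)\in\cC$. It remains to let $s\to0$, then $\delta\to0$, and then
$\tau\to0$.
\end{pf}

\begin{lemma}
\label{L42}
Let $w\in\cU$ and let $v$ be a global solution. If $v(\tau)\ge w(\tau)$ for some $\tau>0$, then
$v(\tau)=w(\tau)$.
\end{lemma}
\begin{pf}
There exists $c>0$ such that
\begin{equation}
\label{eq:4.2}
\int_t^{2t}S(2t-s)w(s)^p\,ds\ge c\,w(2t),\qquad t>0.
\end{equation}
Indeed, by \eqref{eq:4.1} we may replace $w$ by $t^\gamma G$, by scaling we may take $t=1$, and then
\eqref{eq:2.3} applies.

Suppose that $v(\tau)\ne w(\tau)$. Since $(v-w)(2\tau)\ge S(\tau)(v-w)(\tau)$, by \eqref{eq:2.3} we have
$v(t)\ge k\,w(t)$ for $t=2\tau$ and some $k>1$. As $kw$ is a subsolution, this inequality persists for later
times. Then \eqref{eq:1.2} and \eqref{eq:4.2} give
$$
v(2t)\ge kS(t)w(t)+k^p\int_t^{2t}S(2t-s)w(s)^p\,ds\ge\big(k+c(k^p-k)\big)w(2t).
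$$
By iteration, $v(2^jt)\ge k_jw(2^jt)$ with $k_j\to\infty$. Since $w(0,s)\ge cs^{-\beta}$, this contradicts
Proposition~\ref{P31}.
\end{pf}

\begin{lemma}
\label{L43}
Let $w\in\cU$, let $v$ be a radially decreasing global solution, and let $t>0$. Then either
$v(0,t)<w(0,t)$ or $v(t)=w(t)$. In particular, $\cU$ has at most one element.
\end{lemma}
\begin{pf}
By Lemma~\ref{L41} we have $w(t)-v(t)\in\cC$. If $v(0,t)\ge w(0,t)$, then $v(t)\ge w(t)$ by \eqref{eq:2.5},
and Lemma~\ref{L42} gives $v(t)=w(t)$. If both $v$ and $w$ belong to $\cU$, we can exchange their roles, and
the last assertion follows.
\end{pf}

We now prove Theorem~\ref{T2}. The solution $U$ is constructed in the course of the proof.
\vspace{5pt}
\begin{pf}[Proof of Theorem~\ref{T2}]
For nonnegative $\psi\in L^1\cap L^\infty$ set
${\mathcal N}(\psi):=\|\psi\|_1^{\theta/N}\|\psi\|_\infty^{p-1-\theta/N}$. Since
$\|S(t)\psi\|_\infty\le\min\{\|\psi\|_\infty,Ct^{-N/\theta}\|\psi\|_1\}$, we have
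$$
\int_0^\infty\|S(t)\psi\|_\infty^{p-1}\,dt\le C{\mathcal N}(\psi).
$$
If the left-hand side is at most $2^{-p}$, then $2S(t)\psi$ is a supersolution of the integral equation with
the initial function $\psi$. Hence there exists $\eta>0$ such that, if ${\mathcal N}(\psi)<\eta$, the
solution starting from $\psi$ is global and at most $2S(t)\psi$.

Let $\Sigma$ be the set of $\kappa>0$ such that ${\mathcal N}(u^\kappa(t))<\eta$ at some time $t\ge0$ at which
$u^\kappa$ exists. For $\kappa\in\Sigma$ the solution $u=u^\kappa$ is global. By ({\bf P})-(i), $\Sigma$ is an
open interval containing all small $\kappa$, and by \eqref{eq:3.2} it is bounded. We define $\kappa_*$ by
$\Sigma=(0,\kappa_*)$.

Let $\kappa<\kappa_*$. Then $u(t)\le CS(t)\varphi$ for all $t>0$, which gives the first part of
\eqref{eq:1.3}. The mass $\|u(t)\|_1$ is increasing and bounded, so that $0<m_u<\infty$. The exponential
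factor in \eqref{eq:3.1} tends to $1$ as $\tau\to\infty$, uniformly in $t>\tau$. For fixed $\tau$ we have
$$
\lim_{t\to\infty}t^{\frac N\theta(1-\frac1q)}\big\|S(t-\tau)u(\tau)-\|u(\tau)\|_1G(t)\big\|_q=0
$$
(see \cite[Theorem~1.1]{IKM} with $K=0$). Letting $t\to\infty$ and then $\tau\to\infty$ in \eqref{eq:3.1}, we
obtain assertion (a).

By Proposition~\ref{P31} and continuous dependence, $\|u^{\kappa_*}(t)\|_\infty\le C_0t^{-\beta}$ as long as
$u^{\kappa_*}$ exists. Hence $u^{\kappa_*}$ is global.

Now let $\kappa\ge\kappa_*$ be any number for which $u=u^\kappa$ is global. Then
${\mathcal N}(u(t))\ge\eta$ for all $t$, and Proposition~\ref{P31} gives $\|u(t)\|_1\ge ct^\gamma$. Set
$\varphi^{(\lambda)}(x):=\lambda^{N/\theta}\varphi(\lambda^{1/\theta}x)$. By Proposition~\ref{P32},
\begin{equation}
\label{eq:4.3}
\|u_\lambda(t)\|_1\ge ct^\gamma,\qquad
u_\lambda(t)\le C\lambda^{-\frac\gamma2}t^{\frac\gamma2}S(t)\varphi^{(\lambda)}+Ct^\gamma G(t)
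\end{equation}
for $t\ge1/\lambda$. By Proposition~\ref{P31} and ({\bf P})-(ii), every sequence $\lambda\to\infty$ has a
subsequence along which $u_\lambda$ converges locally uniformly to a global solution $w$. For fixed $t$, the
term containing $\varphi^{(\lambda)}$ in \eqref{eq:4.3} tends to $0$ in $L^1\cap L^\infty$. Hence
$u_\lambda(t)\to w(t)$ in $L^1\cap L^\infty$, and
$$
\|w(t)\|_1\ge ct^\gamma,\qquad w(t)\le Ct^\gamma G(t),\qquad t>0.
$$
Therefore, for some $R$ independent of $t$, the mass of $w(t)$ in $\{|y|<Rt^{1/\theta}\}$ is at least
$ct^\gamma/2$. By \eqref{eq:2.1} it follows that $w(2t)\ge S(t)w(t)\ge ct^\gamma G(2t)$. Thus $w\in\cU$.

Taking $\kappa=\kappa_*$, we see that $\cU\ne\emptyset$. By Lemma~\ref{L43}, $\cU$ consists of a single
element, which we call $U$. Consequently $u_\lambda(1)\to U(1)$ in $L^1\cap L^\infty$ as $\lambda\to\infty$,
without passing to a subsequence. Since $\cU$ is invariant under scaling, $U_\lambda=U$ for all $\lambda$,
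and
$$
\lambda^{\beta-\frac N{\theta q}}\|u(\lambda)-U(\lambda)\|_q=\|u_\lambda(1)-U(1)\|_q\to0.
$$
This proves assertion (b). Finally, suppose that $u^\kappa$ is global for some $\kappa>\kappa_*$. By
comparison, $u^\kappa\ge(\kappa/\kappa_*)u^{\kappa_*}$. Both solutions have the scaling limit $U$, so that
$U\ge(\kappa/\kappa_*)U$. This is impossible, and assertion (c) follows.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T1}]
Let $\cU=\{U\}$ and $f:=U(1)$. Since $U_\lambda=U$ and $\theta\beta<N$, by \eqref{eq:4.1} the solution $U$ has
the form \eqref{eq:1.6}. Assertion (a) follows from \eqref{eq:4.1}, Lemma~\ref{L41} and ({\bf P})-(iii), and
assertion (b) follows from Lemma~\ref{L43}.

Let $W$ be another nonzero solution of the form \eqref{eq:1.6}. Then $W$ issues from the origin. By
Lemma~\ref{L41} it is radially decreasing and $W(t)-U(t)\in\cC$. Since $W(0,t)\le U(0,t)$ by (b), it follows
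from \eqref{eq:2.5} that $W\le U$. On the other hand, $W(2)\ge S(1)W(1)\ge cG(2)$ by \eqref{eq:2.3}, and
scaling gives $W\ge ct^\gamma G$. Hence $W\in\cU$, that is, $W=U$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T3}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Since $\gamma>0$ and $\mu\le1$, we may decrease $K$ and assume $K<\theta$. Let $X$ be the Banach space of
continuous functions in $L_K$ which vanish at infinity, with the norm
$\|h\|:=\|h\|_\infty+\|h\|_{L_K}$. Functions with compact support are dense in $X$. By \eqref{eq:2.1} and
\eqref{eq:2.2}, $S(t)$ is an analytic semigroup on $X$. As in ({\bf P})-(iii) we get
$U\in C^1((0,\infty):X)$. Thus
$$
g:=-\partial_tU(\cdot,1)=\beta f+\theta^{-1}x\cdot\nabla f\in X,
$$
and, $f$ being smooth and radial, $\partial_{x_i}f\in X$ for $i=1,\dots,N$.

In this section $V:=pU^{p-1}$. For $h\in X$ let $h(x,t)$ be the solution of \eqref{eq:1.7} for $t\ge1$ with
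$h(\cdot,1)=h$, and define
$$
(Th)(x):=2^\beta h(2^{\frac1\theta}x,2).
$$
By the self-similarity of $U$ we have $(T^jh)(x)=2^{j\beta}h(2^{j/\theta}x,2^j)$. The operator $T$ is
bounded on $X$, preserves nonnegativity, and commutes with the action of $O(N)$. By Theorem~\ref{T4} it
preserves $\cC\cap X$. Since $\partial_tU$ and $\partial_{x_i}U$ solve \eqref{eq:1.7},
\begin{equation}
\label{eq:5.1}
Tg=2^{-1}g,\qquad T\partial_{x_i}f=2^{-\frac1\theta}\partial_{x_i}f.
\end{equation}
Lemma~\ref{L41} gives $U(1)-U(1+\tau)\in\cC$ for $\tau>0$. Dividing by $\tau$ and letting $\tau\to0$, we get
$g\in\cC$. Set $\omega:=2^{-\mu}$.
\begin{lemma}
\label{L51}
{\rm (a)} The essential spectral radius of $T$ is less than $\omega$.
\newline
{\rm (b)} $Tf\ge(1+c)f$ for some $c>0$. There exist $\Lambda>1$, $\phi\in X$ and an $O(N)$-invariant
$\ell\in X^*$ such that $T\phi=\Lambda\phi$, $\ell\circ T=\Lambda\ell$ and $\ell(\phi)=1$. Every nonzero
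element of $X_0:=\ker\ell$ changes sign.
\end{lemma}
\begin{pf}
Let $s>0$ and let $W$ be a continuous function vanishing at infinity. Then $h\mapsto S(s)(Wh)$ is compact on
$X$. For $W$ with compact support this holds because $y\mapsto G(\cdot-y,s)$ is continuous with values in $X$,
and the general case follows by approximation. Hence, by Duhamel's formula, $T^j$ differs by a compact
operator from
$$
h\mapsto\lambda^{-\gamma}S(1-\lambda^{-1})\big[(1-\chi)h^{(\lambda)}\big],\qquad
\lambda:=2^j,\quad h^{(\lambda)}(x):=\lambda^{\frac N\theta}h(\lambda^{\frac1\theta}x),
$$
where $\chi$ is a cut-off function equal to $1$ in $B_1$. The norm of the right-hand side is at most
$$
C\lambda^{-\gamma}\int_{\{|x|\ge1\}}|x|^K|h^{(\lambda)}|\,dx\le C\lambda^{-\gamma-\frac K\theta}\|h\|.
$$
Thus the essential spectral radius is at most $2^{-\gamma-K/\theta}<\omega$.

If $h(\cdot,1)=f$, then $(\partial_t+A-V)(h-U)=(p-1)U^p$, and \eqref{eq:4.2} gives $Tf\ge(1+c)f$. Hence the
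spectral radius $\Lambda$ of $T$ exceeds $1$. We use the Krein--Rutman theorem in the following form
(see \cite{N}): if a bounded operator preserves a closed convex generating cone and its spectral radius
exceeds its essential spectral radius, then the spectral radius is an eigenvalue of the operator and of its
adjoint, with eigenvectors in the cone and in the dual cone. This gives nonzero $\phi\ge0$ and $\ell\ge0$.
If $h\ge0$ and $h\ne0$, then $Th>0$ everywhere, so that every element of $X$ with compact support is bounded
in modulus by a multiple of $Th$. Since $\ell\ne0$, we get $\ell(h)=\Lambda^{-1}\ell(Th)>0$. It remains to
average $\ell$ over $O(N)$ and to normalize it.
\end{pf}

Let $Y\subset X_0$ be the real spectral subspace of $T|_{X_0}$ for the part of the spectrum with modulus at
least $\omega$, and let $\Pi:X_0\to Y$ be the spectral projection. It commutes with $O(N)$. By
Lemma~\ref{L51}~(a), $Y$ is finite dimensional, and there exists $\omega_1<\omega$ such that
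\begin{equation}
\label{eq:5.2}
\|T^j(h-\Pi h)\|\le C\omega_1^j\|h\|,\qquad h\in X_0,\ j=0,1,\dots.
\end{equation}
\begin{lemma}
\label{L52}
$Y$ is contained in the span of $g,\partial_{x_1}f,\dots,\partial_{x_N}f$, and $T=\omega$ on $Y$.
\end{lemma}
\begin{pf}
\underline{Step 1.} We consider two choices of a closed subspace $Z\subset X_0$, a closed cone
$\cP\subset Z$, a dense subspace ${\mathcal D}\subset Z$ and an element $z_0\in\cP\setminus\{0\}$.
\begin{itemize}
\item[(I)] Let $e$ be a unit vector. $Z$ consists of the functions which are odd with respect to the
hyperplane $e^\perp$, $\cP$ of those which are nonnegative in $\{x\cdot e>0\}$, and ${\mathcal D}$ of those
with compact support away from $e^\perp$. We take $z_0:=-e\cdot\nabla f$.
\item[(II)] $Z$ consists of the radial functions in $X_0$, and ${\mathcal D}$ of those which have compact
support and are constant near the origin. We take $\cP:=\cC\cap Z$ and $z_0:=g$.
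\end{itemize}
In both cases $T$ and $\Pi$ preserve $Z$, $T\cP\subset\cP$, and $Tz_0=\omega_0z_0$ with
$0<\omega_0\le\omega$. Furthermore $\cP\cap(-\cP)=\{0\}$; in case (II) this follows from \eqref{eq:2.5} and
Lemma~\ref{L51}~(b). We claim:
\begin{itemize}
\item[$(*)$] Let $z\in T\cP$ be nonzero with $T^jz\to0$, and let $E$ be a finite dimensional subspace of
${\mathcal D}$. Then $z+h\in\cP$ for all sufficiently small $h\in E$.
\end{itemize}
In case (I), the positivity of the kernel in the proof of Lemma~\ref{L41} shows that $z>0$ in
$\{x\cdot e>0\}$, and $(*)$ follows.

In case (II), $z$ changes sign. Hence $r_0(z)>0$, and Lemma~\ref{L23} gives
$z<\max\{\overline z,0\}$ for $r>0$. We show that $r_0(z)<\infty$. Otherwise $\overline z>0$ in $[0,\infty)$.
Let $z(t)$ be the solution of \eqref{eq:1.7} with $z(1)=z$. By Remark~\ref{R21} and \eqref{eq:2.6} we have
$\overline{V(t)z(t)}\ge0$, and so $\overline{z(2)}\ge\tilde S(1)\overline z>0$. Moreover
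$\int V(1)z\,dx>0$, since $V(1)$ is a superposition of characteristic functions of balls. Therefore
$$
\int z(2)\,dx=\int z\,dx+\int_1^2\!\!\int V(t)z(t)\,dx\,dt>0.
$$
These two facts give $\overline{Tz}\ge\epsilon\overline f$ for some $\epsilon>0$. By Remark~\ref{R21} and
$Tf\ge f$ we obtain $\overline{T^jz}\ge\epsilon\overline f$ for all $j\ge1$, which contradicts $T^jz\to0$.

Now choose $0<\delta<r_0(z)<R$ such that every $h\in E$ is constant in $B_\delta$ and vanishes outside $B_R$.
For $r<\delta$ we have $z+h\le\overline{z+h}$. For $r>R$ we have $z+h\le0$. For $\delta\le r\le R$ the strict
inequality for $z$ persists if $h$ is small. This proves $(*)$.
\vspace{3pt}

\noindent
\underline{Step 2.} We show in both cases that $Y':=Y\cap Z$ is contained in $\R z_0$. Since
$Y'=\Pi Z=\Pi{\mathcal D}$, there is a subspace $E\subset{\mathcal D}$ which $\Pi$ maps bijectively onto
$Y'$.

The operators $\omega_0^{-j}T^j$ are uniformly bounded on $Y'$. Otherwise there exists $h\in E$, which we may
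take small, such that $b_j:=\|\omega_0^{-j}T^j\Pi h\|\to\infty$ along a subsequence. By $(*)$ we have
$z_0\pm h\in\cP$, and hence
$$
b_j^{-1}\big(z_0\pm\omega_0^{-j}T^jh\big)\in\cP.
$$
By \eqref{eq:5.2} and the definition of $Y$ we have $\|T^j(h-\Pi h)\|=o(\|T^j\Pi h\|)$. Passing to the limit
along a further subsequence, we find a unit vector in $\cP\cap(-\cP)$, which is impossible.

The eigenvalues of $T$ on $Y'$ have modulus at least $\omega$. Hence $Y'=\{0\}$ if $\omega_0<\omega$. Let
$\omega_0=\omega$. Then $z_0\in Y'$, and $\omega^{-1}T$ is diagonalizable on the complexification of $Y'$ with
eigenvalues of modulus $1$. Therefore there is a sequence $j\to\infty$ along which $\omega^{-j}T^j\to\Pi$ on
$Z$. Let $z\in\cP\cap Y'$ be nonzero. Along this sequence $\omega^{-j}T^{j-1}z\in\cP$ converges to the preimage
of $z$ under $T|_{Y'}$, so that $z\in T\cP$. By $(*)$, $z+h\in\cP$ for all small $h\in E$. Applying
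$\omega^{-j}T^j$ and passing to the limit, we get $z+\Pi h\in\cP$. Thus $(\cP\cap Y')\setminus\{0\}$ is open
and closed in $Y'\setminus\{0\}$. It contains $z_0$ but not $-z_0$. Hence $Y'\setminus\{0\}$ is disconnected,
and $Y'=\R z_0$.
\vspace{3pt}

\noindent
\underline{Step 3.} Let $Y_1$ be the span of $\partial_{x_1}f,\dots,\partial_{x_N}f$, and let $y\in Y$. By
case (I), $y-y\circ O\in Y_1$ for every reflection $O\in O(N)$. Since reflections generate $O(N)$ and $Y_1$ is
invariant, this holds for all $O\in O(N)$. By averaging, $y$ differs from its spherical mean by an element of
$Y_1$. By case (II), the spherical mean is a multiple of $g$. This proves the first assertion. The second
follows from \eqref{eq:5.1}, because $\omega=\max\{2^{-1},2^{-1/\theta}\}$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T3}]
Let $u=u^{\kappa_*}$ and $h_j:=u_{2^j}(1)-f$. The functions $\varphi^{(\lambda)}$ with $\lambda\ge1$ are
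bounded in $L_K$. Hence Theorem~\ref{T2} and \eqref{eq:4.3} give $h_j\to0$ in $X$. Set
$\alpha:=\min\{1,p-1\}$. For $1\le t\le2$ the functions $u_\lambda$ are uniformly bounded, so that
$|u_\lambda^p-U^p-V(u_\lambda-U)|\le C|u_\lambda-U|^{1+\alpha}$. Gronwall's inequality in $X$ gives
\begin{equation}
\label{eq:5.3}
h_{j+1}=Th_j+R_j,\qquad\|R_j\|\le C\|h_j\|^{1+\alpha}.
\end{equation}
Write $h_j=a_j\phi+k_j$ with $a_j:=\ell(h_j)$ and $k_j\in X_0$. By Lemma~\ref{L52} and \eqref{eq:5.2},
$\|k\|_*:=\sup_{i\ge0}\omega^{-i}\|T^ik\|$ is an equivalent norm on $X_0$, and $\|Tk\|_*\le\omega\|k\|_*$.

If $|a_j|>\|k_j\|_*$ for some large $j$, then \eqref{eq:5.3} and $\omega<1<\Lambda$ give
$|a_{j+1}|>|a_j|>\|k_{j+1}\|_*$. By induction $|a_j|$ increases from then on, which contradicts $h_j\to0$.
Hence, for all large $j$,
$$
|a_j|\le\|k_j\|_*,\qquad\|k_{j+1}\|_*\le\big(\omega+C\|k_j\|_*^\alpha\big)\|k_j\|_*.
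$$
It follows that $k_j$ decays exponentially. Then $\sum_j\|k_j\|_*^\alpha<\infty$, and so
$\|h_j\|\le C\omega^j$ and $\|R_j\|\le C\omega^{(1+\alpha)j}$. Fix $\delta>0$ with
$2^{-\mu-\delta}>\max\{\omega_1,\omega^{1+\alpha}\}$. From \eqref{eq:5.2} and \eqref{eq:5.3} we obtain
$$
a_j=-\sum_{i\ge j}\Lambda^{j-i-1}\ell(R_i)=O(\omega^{(1+\alpha)j}),\qquad
\|k_j-\Pi k_j\|=O(2^{-(\mu+\delta)j}).
$$
Since $T=\omega$ on $Y$, the sequence $\omega^{-j}\Pi k_j$ converges to some $y\in Y$ with the error
$O(\omega^{\alpha j})$. Therefore
\begin{equation}
\label{eq:5.4}
u_{2^j}(1)=f+\omega^jy+O(2^{-(\mu+\delta)j})\qquad\mbox{in $X$}.
\end{equation}
By Lemma~\ref{L52} and \eqref{eq:5.1} we can write $y=-x_0\cdot\nabla f-t_0g$, where $x_0=0$ if $\theta<1$ and
$t_0=0$ if $\theta>1$.

Set $v(x,t):=U(x-x_0,t+t_0)$. Then $v_\lambda(x,1)=U(x-\lambda^{-1/\theta}x_0,1+\lambda^{-1}t_0)$. Hence
$v_{2^j}(1)\to f$ in $X$, and $\omega^{-j}(v_{2^j}(1)-f)\to y$ pointwise. The argument above applies to $v$ as
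well, so that $v$ satisfies \eqref{eq:5.4} with the same $y$. By Gronwall's inequality,
$$
\sup_{1\le t\le2}\|u_{2^j}(t)-v_{2^j}(t)\|=O(2^{-(\mu+\delta)j}).
$$
Since $X$ is embedded in $L^q$ for $1\le q\le\infty$, the expansion follows by undoing the scaling. The rate
$O(t^{-\mu})$ follows in the same way from $\|h_j\|\le C\omega^j$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
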